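\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\nm}[1]{\|#1\|_2}
\newcommand{\fr}[1]{\|#1\|_{\mathsf{F}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds on Adaptive Sensing for Matrix Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many adaptive rounds, and how many measurements in total, are needed to recover a low rank matrix from noisy linear measurements. The unknown $n\times n$ matrix $A$ has rank $r$ and singular values of order $\alpha\sqrt n$, where $\alpha>1$ is a constant. The queries are orthonormal, each response carries standard Gaussian noise, and the goal is an estimate with $\fr{A-\hat A}^2\le c\fr{A}^2$. Kacham and Woodruff (NeurIPS 2023) proved that with $k\ge nr$ measurements per round, $\Omega(\log(n^2/k)/\log\log n)$ rounds are necessary.

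We improve this bound to
\[
\frac{\log(n^2/k)}{2\log\alpha}-O(1),
\]
and show that the new bound is attained up to an \emph{additive} constant once $k\ge Cnr$. We also show that $\Omega(nr\log(n/r))$ measurements are needed in total, however many rounds are used. Both bounds hold for every constant $c<1$ and for exponentially small success probability. Together they give the optimal order of the number of rounds for every $k\ge1$. If queries need not be orthonormal, the answer changes to $\Theta(\log(n/r)/\log(1+k/(nr)))$.

As an application, $(1+\eps)$-approximate rank-$r$ approximation in spectral norm requires $\Omega(nr\log(n/r)/\sqrt\eps)$ exact, fully adaptive linear measurements when $n/r\ge\operatorname{poly}(1/\eps)$. This matches block Krylov iteration for $r\le n^{1-\Omega(1)}$.
\end{abstract}

\section{Introduction}
In compressed sensing, a structured signal is reconstructed from far fewer linear measurements than its dimension. A recurring question is how much is gained by choosing later measurements in the light of earlier responses. For sparse vectors this has been studied closely, with both algorithms and lower bounds \cite{ipw,pw,acd}.

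For low rank matrices, a measurement of $A\in\R^{n\times n}$ is specified by a matrix $Q$ of unit Frobenius norm, and the response is $\la Q,A\ra+g$ with $g\sim N(0,1)$. Reading every entry once reveals $A+G$, where $G$ is a Gaussian matrix of spectral norm about $2\sqrt n$. The critical scale for the singular values of $A$ is therefore $\alpha\sqrt n$ with $\alpha$ constant. At this scale the non-adaptive guarantees of Cand\`es and Plan \cite{cp} call for order $n^2$ measurements. Adaptive algorithms do much better. A matrix-vector product costs $n$ measurements, so the block power method recovers a rank-$r$ matrix in $O(\log n)$ rounds of $O(nr)$ measurements.

Kacham and Woodruff \cite{kw} showed that many rounds are unavoidable: an algorithm making $k\ge nr$ orthonormal measurements per round needs $\Omega(\log(n^2/k)/\log\log n)$ rounds. Their theorem leaves two gaps. The first is the factor $\log\log n$. The second is that it does not constrain algorithms with many small rounds. It allows, for instance, that $O(nr)$ measurements suffice if they are made one at a time. This leads to the following question.
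\begin{center}
\emph{Can general linear measurements beat Krylov methods,\\ either in the number of rounds or in the total number of measurements?}
\end{center}
For constant $\alpha$ we show that, with orthonormal queries, they save at most an additive constant in the number of rounds and at most a constant factor in the total.

Similar conclusions hold for spectral norm low rank approximation (LRA), where the measurements are exact and the input is an arbitrary matrix. There we also obtain the optimal dependence on the accuracy.

\subsection{Our Results}
An algorithm works in $t$ rounds. In each round it chooses at most $k$ queries $Q$ with $\fr Q=1$, using its random seed and the responses from earlier rounds. For each query it receives $\la Q,A\ra+g$, with a fresh $g\sim N(0,1)$. The algorithm is \emph{orthonormal} if all its queries, within and across rounds, are pairwise orthogonal. This is the model of \cite{kw}.

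Let $\calC(n,r,\alpha)$ be the set of $n\times n$ matrices of rank $r$ whose nonzero singular values lie in $[\alpha\sqrt n,2\alpha\sqrt n]$. For constant $\alpha$ these matrices have $\fr A^2=\Theta(nr)$, so lower bounds for this class apply to the problem in \cite[Theorem~1.1]{kw}. An algorithm \emph{recovers $\calC(n,r,\alpha)$ with error $c$ and probability $p$} if its output satisfies
\[
\Pr\big[\fr{A-\hat A}^2\le c\fr A^2\big]\ge p\qquad\text{for every }A\in\calC(n,r,\alpha).
\]

\begin{theorem}\label{thm:main}
For all $\alpha_0>1$ and $c\in(0,1)$ there is a constant $C$ such that the following holds for every $\alpha\ge\alpha_0$. Suppose a randomized orthonormal algorithm with $t$ rounds of $k$ measurements recovers $\calC(n,r,\alpha)$ with error $c$ and probability $p$.
\begin{enumerate}
\item[(i)] If $nr\le k\le n^2$ and $p\ge e^{-k/n}$, then
\[
t\ge\frac{\log(n^2/k)}{2\log\alpha}-C.
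\]
\item[(ii)] If $r\le n/C$ and $p\ge e^{-\sqrt{nr}/4}$, then, whatever the value of $k\ge1$,
\[
tk\ge\frac{1-c}{10^5}\cdot\frac{nr\log(n/r)}{\alpha^2-1}.
\]
\end{enumerate}
\end{theorem}

Part (i) cannot be improved except in its additive constant.

\begin{theorem}\label{thm:upper}
For every $\alpha_0>1$ there is a constant $C$ such that, for $\alpha\ge\alpha_0$ and $Cnr\le k\le n^2$, an orthonormal algorithm with at most
\[
\frac{\log(n^2/k)}{2\log\alpha}+C
\]
rounds of $k$ measurements recovers $\calC(n,r,\alpha)$ with probability $9/10$ and error
$c_\alpha\coloneqq\min\{13/\alpha,\ 1-(1-1/\alpha)^4/64\}$.
\end{theorem}

For smaller $k$, each round of this algorithm can be split into $O(nr/k)$ rounds. Fix $\alpha>1$, $c\in[c_\alpha,1)$ and $p=9/10$. The two theorems then show that for all $r\le n/C$ and $1\le k\le n^2$, the optimal number of rounds is
\[
\Theta\Big(1+\log\frac{n^2}{k}+\frac{nr}{k}\log\frac nr\Big).
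\]

\paragraph{Repeated queries}
Orthonormality prevents an algorithm from repeating a query to average out the noise, a possibility that \cite{kw} sets aside in a footnote. We also settle the model without this restriction.

\begin{theorem}\label{thm:general}
For every $c\in(0,1)$ there is a constant $C$ such that the following holds for $r\le n/C$ and $\alpha\ge1/n$. Any randomized algorithm, orthonormal or not, that recovers $\calC(n,r,\alpha)$ with error $c$ and probability $e^{-\sqrt{nr}/4}$ in $t$ rounds of $k$ measurements has
\[
t\ge\frac{\log(n/r)}{C\log(1+\alpha^2k/(nr))}.
\]
For constant $\alpha$ and $1\le k\le n^2$, this bound is attained up to a constant factor, with probability $9/10$.
\end{theorem}

For $r=1$ and $k=n^{3/2}$, a constant number of rounds therefore suffices if queries may be repeated. So orthonormality cannot be dropped from Theorem~\ref{thm:main}(i) or from the theorem of \cite{kw}. For constant $\alpha$, the bound $tk=\Omega(nr\log(n/r))$ holds without it.

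\paragraph{Numerical linear algebra}
Here an algorithm receives exact values $\la Q,M\ra$ for an arbitrary matrix $M$, and its queries are unrestricted.

\begin{theorem}\label{thm:lra}
There is an absolute constant $C$ such that the following holds for $0<\eps\le1$ and $n/r\ge(2/\eps)^C$. Suppose a randomized algorithm makes $t$ rounds of $k$ exact linear measurements and, for every $M\in\R^{n\times n}$, outputs with probability at least $1/2$ a matrix $B$ of rank at most $r$ with $\nm{M-B}\le(1+\eps)\sigma_{r+1}(M)$. Then
\[
tk=\Omega\Big(\frac{nr\log(n/r)}{\sqrt\eps}\Big).
\]
If $nr\le k\le(\eps/2)^Cn^2$, then also $t=\Omega(\log(n^2/k)/\sqrt\eps)$.
\end{theorem}

Block Krylov iteration \cite{mm} uses $O(\log n/\sqrt\eps)$ rounds of $nr$ measurements. The first bound is thus tight for $r\le n^{1-\Omega(1)}$, and the second for $k\le n^{2-\Omega(1)}$. Table~\ref{tab} compares our bounds with the earlier ones.

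\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llll}\toprule
Problem & Resource & Earlier bound & This paper\\\midrule
Recovery & rounds & $\Omega\big(\frac{\log(n^2/k)}{\log\log n}\big)$ & $\frac{\log(n^2/k)}{2\log\alpha}-O(1)$\\
Recovery & measurements & $\Omega(nr)$ & $\Omega(nr\log(n/r))$\\
$(1+\eps)$-approx.\ spectral LRA & rounds & $\Omega\big(\frac{\log(n^2/k)}{\log\log n}\big)$ & $\Omega(\log(n^2/k)/\sqrt\eps)$\\
$(1+\eps)$-approx.\ spectral LRA & measurements & $\Omega(nr)$ & $\Omega(nr\log(n/r)/\sqrt\eps)$\\
$2$-approx.\ Schatten-$p$ LRA & rounds & $\Omega\big(\frac{\log(n^2/k)}{(\log n)/p+\log\log n}\big)$ & $\frac{\log(n^2/k)}{2\log(36n^{1/p})}-O(1)$\\
$2$-approx.\ Ky Fan-$p$ LRA & rounds & $\Omega\big(\frac{\log(n^2/k)}{\log p+\log\log n}\big)$ & $\frac{\log(n^2/k)}{2\log(36p)}-O(1)$\\\bottomrule
\end{tabular}
\caption{Lower bounds for general linear measurements at constant success probability and constant $\alpha$. The earlier round bounds are from \cite{kw}, and $\Omega(nr)$ is the parameter count.}
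\label{tab}
\end{table}

\subsection{Notation}
We write $\nm\cdot$ for the Euclidean and spectral norms, $\la Q,A\ra=\tr(Q\T A)$, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Logarithms are natural. A \emph{Gaussian} matrix has independent $N(0,1)$ entries. We pad each round with zero queries to length $k$ and number the queries $Q_1,\dots,Q_N$, where $N=tk$. The \emph{history} $h_i$ consists of the first $i$ responses. Throughout,
\[
\ell\coloneqq\log(n/r),\qquad \xi\coloneqq(r/n)^{1/4},\qquad \tau\coloneqq\sqrt{nr}=\xi^2n=re^{\ell/2},
\]
and $C_0$ is a sufficiently large absolute constant.

\subsection{Our Techniques}
\paragraph{Rounds}
As in \cite{kw}, we follow the length of the projection of a rank-one plant onto the span of the queries. In their argument, making the failure probability of a round of order $1/t$ costs a factor polynomial in $t$ in this length, and this is the source of the $\log\log n$. We compare the algorithm with a run in which the plant is absent, using a high moment of the likelihood ratio. A failure probability of $e^{-w^2/2}$ then costs only an \emph{additive} $w$. With the plant drawn from a product of spheres, the length grows by a factor of essentially $\alpha$ per round. Chebyshev iteration has the same rate, because the top singular values of $A+G$ exceed $\nm G$ by a factor of about $(\alpha+1/\alpha)/2$.

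\paragraph{Total number of measurements}
That argument gives away a factor of $\alpha$ in every round, even if the round has only one query. For small rounds we use bilinearity instead. Let $A=(\alpha/\sqrt n)uv\T$ with Gaussian $u$ and $v$. An observer who knows $v$ faces a linear regression in $u$, so her posterior is exactly Gaussian, however adaptive the queries are. A query $Q$ adds at most about $(\alpha^2/n)\nm{Qv}^2$ to the squared norm of her posterior mean. A second observer knows $u$ and estimates $v$. Since $\fr Q=1$, the quantity $\nm{Qv}$ is at most the norm of the second observer's posterior mean, plus a small fluctuation. Each observer's progress thus limits the speed of the other. Their combined progress grows by a factor $1+O(\alpha^2/n)$ per measurement, so $\Omega(n\log n/\alpha^2)$ measurements are needed.

For rank $r$ we apply this reasoning in every direction of $\R^r$ and use a log-determinant as potential. It has to reach order $r\ell$, and still gains only $O(\alpha^2/n)$ per measurement. For orthonormal queries, a second potential improves the average gain to $O((\alpha^2-1)/n)$. Taking $\alpha=1+\Theta(\sqrt\eps)$ then gives the factor $1/\sqrt\eps$ in Theorem~\ref{thm:lra}.

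\subsection{Related Work}
The closest work is \cite{kw}. From it we take the model, the Gaussian plant, the equivalence between noisy and exact measurements, and the idea of reducing rank $r$ to rank one by revealing the other components. That paper also obtains $\Omega(\log(n^2/k))$ rounds for some problems, but only for algorithms that fail with probability $1/\operatorname{poly}(n)$. We know of no later improvement of its main theorem.

In the weaker matrix-vector model, Simchowitz, El Alaoui and Recht \cite{ser17,ser18} proved that approximating the top $r$-dimensional eigenspace takes $\Omega(r\log n/\sqrt{\mathrm{gap}})$ products when $n\ge\operatorname{poly}(r,1/\mathrm{gap})$. They also treat batches of products for $r=1$. We use three of their ideas: truncated moments of likelihood ratios (which build on \cite{cgz}), a determinant as the measure of progress in rank $r$, and a plant close to the spectral threshold. Their recursion charges a multiplicative factor for each adaptive product. Our two-observer argument and second potential are what allow a product to be replaced by $n$ arbitrary scalar queries, each depending on the previous ones.

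For spectral LRA, Bakshi and Narayanan \cite{bn} proved a lower bound of $\Omega(\log n/\sqrt\eps)$ products for $r=1$. Zhang et al.\ \cite{zhang} recently proved $\Omega(\min\{n,r/\sqrt\eps\})$ for all $r<n$. Theorem~\ref{thm:lra} implies $\Omega(r\log(n/r)/\sqrt\eps)$ products and holds in a stronger query model. Unlike \cite{zhang}, it needs $n/r\ge\operatorname{poly}(1/\eps)$.

The model with repeated queries also arises in low rank bandits. Huang et al.\ \cite{huang} give upper bounds there using the noisy power method \cite{hp}, and Rajaraman et al.\ \cite{rhjr} prove lower bounds for the related ridge bandits. Our upper bounds use standard algorithms, analyzed along the lines of \cite{hmt,mm}. We include them to certify that the lower bounds are sharp.

\section{Preliminaries}
\subsection{Noisy and Exact Measurements}\label{sec:exact}
Let $G$ be an $n\times n$ Gaussian matrix. If $Q_1,Q_2,\dots$ are orthonormal and chosen adaptively, then by rotational invariance the values $\la Q_i,G\ra$ are independent standard Gaussians. An orthonormal algorithm with noisy access to $A$ therefore sees responses with the same law as one with exact access to $A+G$. Conversely, arbitrary exact queries can be made orthonormal by the Gram--Schmidt process, without extra rounds or measurements. The two settings thus simulate each other \cite[Section~4]{kw}.

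We prove distributional lower bounds for deterministic algorithms. They extend to randomized algorithms by conditioning on the seed.

\subsection{Concentration of Measure}
We use the following standard facts, valid for all $w\ge0$.
\begin{enumerate}
\item[(F1)] A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $w$ with probability at most $e^{-w^2/2}$ \cite{ledoux}.
\item[(F2)] With probability at least $1-2e^{-w^2/2}$, all singular values of an $m\times b$ Gaussian matrix, $m\ge b$, are within $\sqrt b+w$ of $\sqrt m$ \cite[Theorem~II.13]{ds}.
\item[(F3)] Let $m\ge3$, and give $S^{m-1}\times S^{m-1}$ the uniform measure and the product Riemannian metric. A $1$-Lipschitz function exceeds its mean by more than $w/\sqrt{m-2}$ with probability at most $e^{-w^2/2}$. This is the concentration inequality for a manifold with Ricci curvature $m-2$ \cite[Chapter~2]{ledoux}.
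\end{enumerate}

\subsection{A Change of Measure}
The next lemma is a version of the truncated likelihood method of \cite{ser18}. Fix a deterministic algorithm and a matrix $A_0$, and let $\Theta$ be a random matrix. Let $P$ and $P_0$ be the joint laws of $\Theta$ and the responses when the hidden matrix is $A_0+\Theta$ and $A_0$, respectively. Under $P_0$ the responses are independent of $\Theta$.

\begin{lemma}\label{lem:change}
Let $a\ge0$ and $w>0$. Let $\calE$ be an event determined by $(\Theta,h_i)$ on which $\sum_{j\le i}\la Q_j,\Theta\ra^2\le a^2$. If $P_0(\calE)\le e^{-(a+w)^2/2}$, then $P(\calE)\le e^{-w^2/2}$.
\end{lemma}
\begin{proof}
Let $\theta_j=\la Q_j,\Theta\ra$, and let $g_j$ be the $j$-th response minus $\la Q_j,A_0\ra$. The likelihood ratio of $(\Theta,h_i)$ is $L=\exp\sum_{j\le i}(\theta_jg_j-\theta_j^2/2)$. If $a=0$, then $L=1$ on $\calE$ and we are done.

Otherwise let $q=1+w/a$. Under $P_0$, each $g_j$ is standard Gaussian given $(\Theta,h_{j-1})$, and this pair determines $\theta_j$. Hence $\E_0\exp\sum_{j\le i}(q\theta_jg_j-q^2\theta_j^2/2)=1$, which gives $\E_0[L^q1_\calE]\le e^{q(q-1)a^2/2}$. By H\"older's inequality,
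\[
P(\calE)\le e^{(q-1)a^2/2}P_0(\calE)^{1-1/q}\le e^{aw/2-w(a+w)/2}=e^{-w^2/2}.\qedhere
\]
\end{proof}

\subsection{Gaussian Posteriors}
The proof of the next lemma is in the spirit of the method of mixtures \cite{aps}.

\begin{lemma}\label{lem:posterior}
Let $u\sim N(0,I_n)$ and $y_j=\la a_j,u\ra+g_j$ for $j\le i$. Here the $g_j$ are fresh standard Gaussians and $a_j$ is a function of $y_1,\dots,y_{j-1}$. Given $y=(y_1,\dots,y_i)$, the law of $u$ is $N(m,\Sigma)$ with $\Sigma\preceq I$. For all $\gamma\in(0,1)$ and $s>0$,
\[
\Pr\Big[\nm m^2>\frac1{1-\gamma}\sum_{j\le i}\nm{a_j}^2+\frac{2s}\gamma\Big]\le e^{-s}.
\]
\end{lemma}
\begin{proof}
The joint density is proportional to $\exp(-\nm u^2/2-\sum_j(y_j-\la a_j,u\ra)^2/2)$, and the $a_j$ depend only on $y$. So the posterior is Gaussian with $\Sigma=(I+\sum_ja_ja_j\T)^{-1}$. In particular $\tr(I-\Sigma)\le\sum_j\nm{a_j}^2$.

The random variable $K=(1-\gamma)^{n/2}\E[e^{\gamma\nm u^2/2}\mid y]$ has mean $1$. Evaluating the Gaussian integral,
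\begin{align*}
K&=\det\Big(I+\frac\gamma{1-\gamma}(I-\Sigma)\Big)^{-1/2}\exp\Big(\frac\gamma2m\T(I-\gamma\Sigma)^{-1}m\Big)\\
&\ge\exp\Big(\frac\gamma2\nm m^2-\frac{\gamma}{2(1-\gamma)}\tr(I-\Sigma)\Big).
\end{align*}
The claim follows from Markov's inequality.
\end{proof}

\section{Number of Adaptive Rounds}
The following lemma bounds the correlation with the plant that can be reached in $t$ rounds.

\begin{lemma}\label{lem:rounds}
Let $\alpha>1$, $n\ge2(r+1)$ and $k\ge nr$. Let $U,V$ be independent, uniformly random $n\times r$ matrices with orthonormal columns. Suppose a deterministic orthonormal algorithm makes $t$ rounds of $k$ noisy measurements of $A=\alpha\sqrt n\,UV\T$ and outputs a matrix $H$ with $\nm H\le1$. With probability at least $1-\frac12e^{-k/n}$,
\begin{equation}\label{eq:rounds}
\frac1r\la H,UV\T\ra\le\frac7{(1-1/\alpha)^2}\cdot\frac{\sqrt k}{n}\cdot\big(\alpha e^{2r/n}\big)^t.
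\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:rounds}}
Fix a column index, let $u,v$ be the corresponding columns of $U,V$, and condition on all the other columns. Then $u$ and $v$ are independent and uniform on the unit spheres of two fixed subspaces of dimension $n-r+1$. Write $A=A_0+\Theta$ with $\Theta=\alpha\sqrt n\,uv\T$, and let $P,P_0$ be as in Lemma~\ref{lem:change}. Put
\[
d=n-r-1\ge n/2,\qquad \beta=\alpha\sqrt{n/d},\qquad e_j=\Big(\sum_{i\le jk}\la Q_i,\Theta\ra^2\Big)^{1/2}.
\]
Since $n/d\le1+4r/n$, we have $\alpha\le\beta\le\alpha e^{2r/n}$. Note that $e_j$ is determined by $\Theta$ and the responses of the first $j-1$ rounds.

\subsubsection{Two Tail Bounds}
For tangent vectors $\dot u\perp u$ and $\dot v\perp v$ we have $\fr{\dot uv\T+u\dot v\T}^2=\nm{\dot u}^2+\nm{\dot v}^2$. So $(u,v)\mapsto uv\T$ is $1$-Lipschitz on the product of spheres. For fixed orthonormal queries, $e_j/(\alpha\sqrt n)$ is the length of a projection of $uv\T$, so it is $1$-Lipschitz too. Its second moment is at most $jk/d^2$. Under $P_0$ the queries are independent of $(u,v)$, so (F3) gives, for $z\ge0$,
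\begin{equation}\label{eq:tail1}
P_0\big[e_j>\beta(\sqrt{jk/d}+z)\big]\le e^{-z^2/2}.
\end{equation}
Similarly, for fixed $H$ the function $u\T Hv$ has mean zero and is $\sqrt2$-Lipschitz. Hence
\begin{equation}\label{eq:tail2}
P_0\big[u\T Hv>z\sqrt{2/d}\big]\le e^{-z^2/2}.
\end{equation}

\subsubsection{From One Round to the Next}
Let $w=2\sqrt{k/n}$ and $\kappa=\sqrt{k/d}+w$. Define $a_0=0$ and $a_j=\beta(a_{j-1}+\sqrt j\,\kappa)$. Apply \eqref{eq:tail1} with $z=a_{j-1}+\sqrt j\,w$, and then Lemma~\ref{lem:change} with $i=(j-1)k$ and $a=a_{j-1}$. This gives
\[
P[e_{j-1}\le a_{j-1},\ e_j>a_j]\le e^{-jw^2/2}\qquad(1\le j\le t).
\]
In the same way, \eqref{eq:tail2} gives
\[
P\big[e_t\le a_t,\ u\T Hv>(a_t+\sqrt{t+1}\,w)\sqrt{2/d}\big]\le e^{-(t+1)w^2/2}.
\]

\subsubsection{Wrap-up}
Unrolling the recursion,
\[
a_t+\sqrt{t+1}\,w\le\frac{a_{t+1}}\beta=\kappa\beta^t\sum_{j=1}^{t+1}\sqrt j\,\beta^{-(j-1)}\le\frac{\kappa\beta^t}{(1-1/\alpha)^2}.
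\]
Also $\kappa\sqrt{2/d}\le7\sqrt k/n$. Let $x=k/n\ge r$. Since $e_0=0$, the value $u\T Hv$ exceeds the right side of \eqref{eq:rounds} with probability at most $\sum_{j\ge1}e^{-2jx}=1/(e^{2x}-1)$.

The left side of \eqref{eq:rounds} is the average of $u\T Hv$ over the $r$ column indices. By a union bound, \eqref{eq:rounds} fails with probability at most $x/(e^{2x}-1)=xe^{-x}/(2\sinh x)\le\frac12e^{-x}$.\qed

\section{Total Number of Linear Measurements}
We now prove a bound that remains useful when rounds are small. Set $\lambda\coloneqq28\xi n=28\tau/\xi$.

\begin{lemma}\label{lem:total}
Let $n\ge C_0r$ and $\alpha\ge1/n$, and let $U,V$ be independent $n\times r$ Gaussian matrices. Suppose a deterministic algorithm makes $t$ rounds of $k$ noisy measurements of $A=(\alpha/\sqrt n)UV\T$ and outputs $Z\in\R^{n\times r'}$ with orthonormal columns. Define $\Psi$ in one of two ways:
\begin{enumerate}
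\item[(a)] $\Psi=rt\log(1+32\alpha^2k/(nr))$, for an arbitrary algorithm;
\item[(b)] $\Psi=384(\alpha^2-1)tk/n$, if the algorithm is orthonormal and $\zeta\coloneqq1-\alpha^{-2}\ge\sqrt\xi$.
\end{enumerate}
If $\Psi\le r\ell$, then with probability at least $1-e^{-\tau/2}$,
\[
\log\det\Big(I_r+\frac{V\T ZZ\T V}{16\lambda}\Big)\le\Psi+r'.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:total}}
Define
\begin{gather*}
X=\begin{bmatrix}U\\V\end{bmatrix},\qquad
D_i=\frac1n\begin{bmatrix}Q_iQ_i\T&0\\0&Q_i\T Q_i\end{bmatrix},\qquad
W_i=\sum_{j\le i}D_j,\qquad R_i=I_{2n}-W_i,\\
S_i=\lambda I_r+\alpha^2X\T W_iX,\qquad \Phi_i=\log\det(S_i/\lambda).
\end{gather*}
We have $D_i\succeq0$ and $\tr D_i\le2/n$. The potential $\Phi_i$ is nondecreasing and starts at $0$.

In case (b) we also have, for all $i\le N$,
\begin{equation}\label{eq:caseb}
W_i\preceq I,\qquad \tr W_i\le\tau,\qquad \lambda\ge28\tau/\zeta^2.
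\end{equation}
For the first claim, let $v$ be a unit vector and $f_1,\dots,f_n$ the standard basis. Bessel's inequality gives $\sum_j\nm{Q_jv}^2=\sum_s\sum_j\la Q_j,f_sv\T\ra^2\le n$, and the same holds for the transposes. For the second, $\Psi\le r\ell$ and $\alpha^2-1\ge\zeta\ge e^{-\ell/8}$ imply $2N/n\le r\ell e^{\ell/8}/192\le\tau$. The third holds because $\zeta^2\ge\xi$.

\subsubsection{A Single Direction}
We first show that $S_i$ controls the overlap of $X$ with any vector the algorithm can compute at time $i$.

\begin{lemma}\label{lem:one}
Fix $0\le i\le N$ and $x\in\R^r$, and let $q\in\R^{2n}$ be a unit vector determined by $h_i$. Then
\[
\Pr\big[\la q,Xx\ra^2>4\,x\T S_ix\big]\le4e^{-\tau}.
\]
In case (b) we also have
\[
\Pr\big[\la q,R_iXx\ra^2>6\zeta\,x\T S_ix\big]\le6e^{-\tau}.
\]
\end{lemma}
\begin{proof}
By homogeneity assume $\nm x=1$. Let $u=Ux$, $v=Vx$, $z=Xx$ and $b=\alpha^2z\T W_iz$, so that $x\T S_ix=\lambda+b$.

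Condition on $V$ and $U(I-xx\T)$. Then $u$ is still standard Gaussian, and
\[
UV\T=uv\T+U(I-xx\T)V\T.
\]
After subtracting a known term, the $j$-th response is $\la a_j,u\ra+g_j$ with $a_j=(\alpha/\sqrt n)Q_jv$. So Lemma~\ref{lem:posterior} applies. Let $m_u$ be the posterior mean of $u$ given $V$, $U(I-xx\T)$ and $h_i$. Symmetrically, let $m_v$ be the posterior mean of $v$ given $U$, $V(I-xx\T)$ and $h_i$. For $m_v$ the regression vectors are $a_j'=(\alpha/\sqrt n)Q_j\T u$.

Let $m=(m_u,m_v)\in\R^{2n}$. Its two halves refer to different conditionings, so we estimate them separately and combine the estimates only by union bounds. Since $\sum_{j\le i}(\nm{a_j}^2+\nm{a_j'}^2)=b$, Lemma~\ref{lem:posterior} gives, for each fixed $\gamma\in(0,1)$,
\begin{equation}\label{eq:mean}
\Pr\big[\nm m^2>b/(1-\gamma)+4\tau/\gamma\big]\le2e^{-\tau}.
\end{equation}

Next let $F=[F_u\ F_v]$ be a matrix with $2n$ columns, determined by $h_i$, with $\nm F\le1$ and $\fr F^2\le\tau$. Under the conditioning that defines $m_u$, the matrix $F_u$ is fixed and $u-m_u$ is a centered Gaussian with covariance at most $I$. By (F1), $\nm{F_u(u-m_u)}\le\sqrt\tau+\sqrt{2\tau}$ except with probability $e^{-\tau}$. The same holds for $v$. Therefore
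\begin{equation}\label{eq:fluct}
\Pr\big[\nm{F(z-m)}^2>25\tau\big]\le2e^{-\tau}.
\end{equation}

For the first claim, use \eqref{eq:mean} with $\gamma=1/2$ and \eqref{eq:fluct} with $F=q\T$. Outside the two exceptional events,
\[
\la q,z\ra^2\le2\nm m^2+50\tau\le4b+66\tau\le4(b+\lambda).
\]

For the second claim, use \eqref{eq:mean} with $\gamma=\zeta/2$. Use \eqref{eq:fluct} with $F=W_i^{1/2}$ and with $F=q\T R_i$, both of which are admissible by \eqref{eq:caseb}. Outside the three exceptional events,
\begin{align*}
\nm m^2&\le(1+\zeta)b+8\tau/\zeta,\\
m\T W_im&\ge(1-\gamma)z\T W_iz-\gamma^{-1}\nm{W_i^{1/2}(z-m)}^2\ge(1-2\zeta)b-50\tau/\zeta,
\end{align*}
where we used $z\T W_iz=(1-\zeta)b$. Subtracting gives $m\T R_im\le3\zeta b+58\tau/\zeta$. As $0\preceq R_i\preceq I$, we have $\la q,R_im\ra^2\le m\T R_im$. Hence
\[
\la q,R_iz\ra^2\le2m\T R_im+50\tau\le6\zeta b+166\tau/\zeta\le6\zeta(b+\lambda).\qedhere
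\]
\end{proof}

\subsubsection{All Directions at Once}
The cost of passing from one $x$ to all $x$ is governed by the potential itself.

\begin{lemma}\label{lem:all}
Let $a\in\R^r$ and $S\succeq\lambda I_r$ be random, and let $L>0$. If $\Pr[\la a,x\ra^2>L\,x\T Sx]\le\delta$ for every fixed $x$, then
\[
\Pr\big[a\T S^{-1}a>4L\ \text{ and }\ \log\det(S/\lambda)\le r\ell\big]\le3^re^{r\ell/2}\delta.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the standard Gaussian measure of the random set $\mathcal B=\{x:\la a,x\ra^2>L\,x\T Sx\}$. By Fubini's theorem, $\E\nu\le\delta$.

Fix $(a,S)$ in the event of the statement. Let $y\sim N(0,I_r)$ and $x=(S/\lambda)^{-1/2}y$. If the angle between $y$ and $S^{-1/2}a$ is at most $\pi/3$, then $x\in\mathcal B$. This has probability at least $3^{-r}$, because the unit sphere has a $1$-net with at most $3^r$ points. Since $S\succeq\lambda I$, the density of $x$ is at most $\det(S/\lambda)^{1/2}\le e^{r\ell/2}$ times the standard Gaussian density. So $\nu\ge3^{-r}e^{-r\ell/2}$ on this event, and Markov's inequality finishes the proof.
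\end{proof}

Fix $i$ and a unit vector $q$ determined by $h_i$. By Lemmas~\ref{lem:one} and~\ref{lem:all}, each of the implications
\begin{align}
\Phi_i\le r\ell\quad&\Longrightarrow\quad q\T XS_i^{-1}X\T q\le16,\label{eq:impa}\\
\Phi_i\le r\ell\quad&\Longrightarrow\quad q\T R_iXS_i^{-1}X\T R_iq\le24\zeta\qquad\text{(case (b) only)}\label{eq:impb}
\end{align}
fails with probability at most $6\cdot3^re^{r\ell/2-\tau}$. Below we invoke them for a list of pairs $(i,q)$ specified in advance as functions of the history. We assume for now that they all hold, and take a union bound at the end.

\subsubsection{Growth of the Potential for Arbitrary Queries}
Consider case (a). We show by induction on $j\le t$ that $\Phi_{jk}\le rj\log(1+32\alpha^2k/(nr))$. Let $i=(j-1)k$. The induction hypothesis gives $\Phi_i\le\Psi\le r\ell$.

The matrix $D=W_{jk}-W_i\succeq0$ is determined by $h_i$ and has trace at most $2k/n$. Applying \eqref{eq:impa} to an orthonormal eigenbasis of $D$ shows that
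\[
K\coloneqq\alpha^2S_i^{-1/2}X\T DXS_i^{-1/2}\quad\text{satisfies}\quad \tr K\le32\alpha^2k/n.
\]
By the AM--GM inequality, $\Phi_{jk}-\Phi_i=\log\det(I+K)\le r\log(1+\tr K/r)$. This completes the induction, and $\Phi_N\le\Psi$.

\subsubsection{Growth of the Potential for Orthonormal Queries}
Consider case (b). If $\alpha\ge2$, the value of $\Psi$ in (a) is at most the one in (b), so case (a) applies. Assume $\alpha<2$. We use a second potential,
\[
\tilde S_i=\lambda I_r+\alpha^2X\T(I-R_i^2)X,\qquad\tilde\Phi_i=\log\det(\tilde S_i/\lambda).
\]
Since $I-R_i^2=2W_i-W_i^2\succeq W_i$, we have $\tilde S_i\succeq S_i$ and $\tilde\Phi_i\ge\Phi_i$. Also $\tilde\Phi_0=0$.

We show by induction on $i\le N$ that $\Phi_i\le384(\alpha^2-1)i/n$. Let $1\le j\le i$. The induction hypothesis gives $\Phi_{j-1}\le\Psi\le r\ell$, and $D_j$ is determined by $h_{j-1}$. Applying \eqref{eq:impa} and \eqref{eq:impb} to an orthonormal eigenbasis of $D_j$ gives
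\begin{align*}
p_j&\coloneqq\alpha^2\tr(S_{j-1}^{-1}X\T D_jX)\le32\alpha^2/n\le1,\\
p_j'&\coloneqq\alpha^2\tr(S_{j-1}^{-1}X\T R_{j-1}D_jR_{j-1}X)\le48(\alpha^2-1)/n.
\end{align*}
As $\det(I+K)\ge1+\tr K$ for $K\succeq0$, we get
\begin{equation}\label{eq:lowerinc}
\Phi_j-\Phi_{j-1}\ge\log(1+p_j)\ge p_j/2.
\end{equation}
On the other hand, $R_{j-1}^2-R_j^2=R_{j-1}D_j+D_jR_{j-1}-D_j^2\preceq R_{j-1}D_j+D_jR_{j-1}$. Using concavity of $\log\det$, then the Cauchy--Schwarz inequality, and then $\tilde S_{j-1}^{-1}\preceq S_{j-1}^{-1}$,
\begin{align*}
\tilde\Phi_j-\tilde\Phi_{j-1}&\le2\alpha^2\tr(\tilde S_{j-1}^{-1}X\T R_{j-1}D_jX)\\
&\le2\alpha^2\,\fr{D_j^{1/2}R_{j-1}X\tilde S_{j-1}^{-1/2}}\,\fr{D_j^{1/2}X\tilde S_{j-1}^{-1/2}}\le2\sqrt{p_j'p_j}.
\end{align*}
Summing over $j\le i$ and using \eqref{eq:lowerinc},
\[
\Phi_i\le\tilde\Phi_i\le2\Big(\sum_{j\le i}p_j'\Big)^{1/2}\Big(\sum_{j\le i}p_j\Big)^{1/2}\le2\sqrt{48(\alpha^2-1)i/n}\cdot\sqrt{2\Phi_i}.
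\]
Thus $\Phi_i\le384(\alpha^2-1)i/n$. This completes the induction, and again $\Phi_N\le\Psi$.

\subsubsection{Wrap-up}
In both cases $\Phi_N\le\Psi\le r\ell$. Apply \eqref{eq:impa} at time $N$ to the $r'$ vectors $q=(0,z)$, where $z$ is a column of $Z$. By monotonicity and concavity of $\log\det$,
\[
\log\det\Big(I+\frac{V\T ZZ\T V}{16\lambda}\Big)\le\log\det\Big(\frac{S_N}\lambda+\frac{V\T ZZ\T V}{16\lambda}\Big)\le\Phi_N+\frac{\tr(S_N^{-1}V\T ZZ\T V)}{16}\le\Psi+r'.
\]

It remains to count the implications used. In case (a) there are at most $2nt+n$, and $\Psi\le r\ell$ with $\alpha\ge1/n$ forces $t\le n^3r\ell\le n^4$. In case (b) there are at most $4nN+n$, and $N\le n\tau/2\le n^2$. The total failure probability is therefore at most $30n^5\,3^re^{r\ell/2-\tau}$. For $1\le r\le n/e$ we have $\log n\le r\ell$, so this is $e^{O(r\ell)-\tau}$. Since $\tau=re^{\ell/2}$, it is at most $e^{-\tau/2}$ when $C_0$ is large.\qed

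\subsection{Lower Bounds for Finding the Row Space}
We restate Lemma~\ref{lem:total} in the worst-case form used in our applications.

\begin{theorem}\label{thm:rowspace}
Let $n\ge C_0r$, $\alpha\ge1/n$ and $0<\eta\le1$. Suppose a randomized algorithm with $t$ rounds of $k$ noisy measurements outputs a matrix $Z$ with $r'\ge r$ orthonormal columns. Suppose that for every $A\in\calC(n,r,\alpha)$, with probability at least $e^{-\tau/4}$,
\begin{equation}\label{eq:score}
\sum_{i=1}^r\log\Big(1+\frac{\sigma_i(AZ)^2}{900\,\xi\alpha^2n}\Big)\ge\eta r\ell+r'.
\end{equation}
Then $t\log(1+64\alpha^2k/(nr))\ge\eta\ell$. If the algorithm is orthonormal and $1-\alpha^{-2}\ge\sqrt\xi$, then also $tk\ge\eta\,nr\ell/(768(\alpha^2-1))$.
\end{theorem}
\begin{proof}
Let $\bar\alpha=\alpha/(1-3\xi)^2$, and run the algorithm on $A=(\bar\alpha/\sqrt n)UV\T$ with Gaussian $U,V$. As $\xi$ is small, $\bar\alpha^2(1+3\xi)^2\le2\alpha^2$. If $1-\alpha^{-2}\ge\sqrt\xi$, then $\bar\alpha^2-\alpha^2=O(\xi)\alpha^2\le\alpha^2-1$, so $\bar\alpha^2-1\le2(\alpha^2-1)$. Hence, if either conclusion fails, the corresponding case of Lemma~\ref{lem:total} applies to $\bar\alpha$ with $\Psi<\eta r\ell$.

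By (F2) with $w=\sqrt{2\tau}$, all singular values of $U$ and $V$ lie in $[(1-3\xi)\sqrt n,(1+3\xi)\sqrt n]$ with probability at least $1-4e^{-\tau}$. On this event $A\in\calC(n,r,\alpha)$ and $\sigma_i(AZ)^2\le2\alpha^2\sigma_i(V\T Z)^2$. Since $32\lambda\le900\xi n$, the left side of \eqref{eq:score} is then at most the log-determinant in Lemma~\ref{lem:total}. So that log-determinant exceeds $\Psi+r'$ with probability at least $(1-4e^{-\tau})e^{-\tau/4}>e^{-\tau/2}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
Let $\delta=1-c$. A successful output satisfies
\begin{equation}\label{eq:corr}
2\la A,\hat A\ra\ge\delta\fr A^2+\fr{\hat A}^2.
\end{equation}

\begin{proof}[Proof of part (i)]
If $n<2(r+1)$, then $n^2/k<4$ and the claim is trivial for large $C$. So let $n\ge2(r+1)$. We may also assume $t\le\log(n^2/k)/(2\log\alpha)$. Then $2rt/n\le(r/n)\ell/\log\alpha_0\le1/\log\alpha_0$.

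Run the algorithm on $A=\alpha\sqrt n\,UV\T\in\calC(n,r,\alpha)$, with $U,V$ as in Lemma~\ref{lem:rounds}. Replace $\hat A$ by the closest matrix, in Frobenius norm, whose spectral norm is at most $\alpha\sqrt n$. This is a projection onto a convex set containing $A$, so the error does not increase. Let $H=\hat A/(\alpha\sqrt n)$. By \eqref{eq:corr}, $\la H,UV\T\ra\ge\delta r/2$ with probability at least $e^{-k/n}$. This event intersects the event \eqref{eq:rounds}, so
\[
\frac\delta2\le\frac{7e^{1/\log\alpha_0}}{(1-1/\alpha_0)^2}\cdot\frac{\sqrt k}n\cdot\alpha^t.
\]
Taking logarithms proves the claim.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $r'=\lceil4r/\delta\rceil$, which is at most $n$ for large $C$. Let $Z$ consist of the top $r'$ right singular vectors of $\hat A$. When the algorithm succeeds, \eqref{eq:corr} gives $\hat A\ne0$ and $\la A,\hat A\ra\ge\sqrt\delta\,\fr A\fr{\hat A}$. The nuclear norm of $A$ is at most $\sqrt r\,\fr A$, and $\nm{\hat A(I-ZZ\T)}\le\fr{\hat A}/\sqrt{r'}$. Therefore
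\[
\fr{AZ}\fr{\hat A}\ge\la A,\hat AZZ\T\ra\ge\big(\sqrt\delta-\sqrt{r/r'}\big)\fr A\fr{\hat A},
\]
and $\fr{AZ}^2\ge\delta\alpha^2nr/4$. Each $\sigma_i(AZ)^2$ is at most $4\alpha^2n$. By concavity of the logarithm, the left side of \eqref{eq:score} is at least
\[
\frac{\delta r}{16}\log\Big(1+\frac1{225\xi}\Big)\ge\frac{\delta r}{16}\Big(\frac\ell4-6\Big)\ge\frac\delta{100}r\ell+r',
\]
provided $n/r$ is large in terms of $\delta$. Thus Theorem~\ref{thm:rowspace} applies with $\eta=\delta/100$. For $n/r$ large in terms of $\alpha_0$ we have $1-\alpha^{-2}\ge\sqrt\xi$, and the second conclusion of that theorem gives the claim.
\end{proof}

\section{Matching Upper Bounds}
\subsection{Two Spectral Lemmas}
For fixed $r$, the limiting location $(\alpha+1/\alpha)\sqrt n$ of the outlying singular values is classical \cite{bgn}. We need a lower bound that is uniform in $r$. We derive one from a block tridiagonal form, a device used for spiked models in \cite{bv}.

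\begin{lemma}\label{lem:outlier}
Let $n\ge C_0r$, $\alpha\ge1$ and $A\in\calC(n,r,\alpha)$, and let $G$ be Gaussian. With probability at least $0.99$,
\[
\nm G\le(2+\xi)\sqrt n\qquad\text{and}\qquad\sigma_r(A+G)\ge(\alpha+1/\alpha-10\xi)\sqrt n.
\]
\end{lemma}
\begin{proof}
By rotational invariance, assume $A$ is diagonal with its nonzero singular values in the leading $r\times r$ block. Partition $G$ accordingly into blocks $G_{11},G_{12},G_{21},G_{22}$. An orthogonal transformation of the last $n-r$ rows turns $G_{21}$ into $(G_{21}\T G_{21})^{1/2}$ followed by zero rows. One of the last $n-r$ columns turns $G_{12}$ into $(G_{12}G_{12}\T)^{1/2}$ followed by zero columns. The transformed $G_{22}$ is again Gaussian and independent of the other blocks, so we can repeat the step on it. Later steps do not change the blocks already produced.

Let $L=\lceil1/\xi\rceil$, so that $Lr\le\xi n$. After $L-1$ steps we have a matrix $T$ with the same singular values as $A+G$, whose leading $Lr\times Lr$ part is block tridiagonal. In that part, the diagonal blocks of $T-A$ are $r\times r$ Gaussian matrices. The $j$-th blocks above and below the diagonal are positive semidefinite, and the eigenvalues of each are the singular values of an $(n-jr)\times r$ Gaussian matrix.

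Apply (F2) with $w=\xi\sqrt n$ to $G$ and to each of these Gaussian matrices. Since $n\ge\xi^{-4}$, the total failure probability is at most $6Le^{-\xi^2n/2}\le0.01$. We obtain the bound on $\nm G$. We also obtain that the Gaussian diagonal blocks have norm at most $3\xi\sqrt n$, and that the blocks next to the diagonal are within $3\xi\sqrt n$ of $\sqrt nI_r$. These errors together have spectral norm at most $9\xi\sqrt n$.

Let $J$ be the adjacency matrix of the path on $L$ vertices, with its $(1,1)$ entry set to $\alpha$. Let $\psi\in\R^L$ be the unit vector with $\psi_j$ proportional to $\alpha^{-j}$. Then $(J\psi)_j=(\alpha+1/\alpha)\psi_j$ for $j<L$, and $(J\psi)_L=\alpha\psi_L$. As $\psi_L^2\le1/L\le\xi$, we get $\psi\T J\psi\ge\alpha+1/\alpha-\xi$. For a unit vector $x\in\R^r$, let $y$ be $\psi\otimes x$ padded with zeros. Then
\[
\nm{Ty}\ge y\T Ty\ge(\psi\T J\psi-9\xi)\sqrt n\ge(\alpha+1/\alpha-10\xi)\sqrt n.
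\]
These vectors $y$ form the unit sphere of an $r$-dimensional subspace, which proves the lemma.
\end{proof}

The next lemma is the usual analysis of Chebyshev iteration. Given a matrix $M$, let $Y$ consist of its top $r$ right singular vectors. For an $r$-dimensional subspace $\calZ$, let $\theta(\calZ)$ be its largest principal angle with the range of $Y$. If $Z$ is an orthonormal basis of $\calZ$, then $\sigma_r(Y\T Z)=\cos\theta(\calZ)$, and hence
\begin{equation}\label{eq:cos}
\sigma_i(MZ)\ge\sigma_i(M)\cos\theta(\calZ)\qquad(i\le r).
\end{equation}

\begin{lemma}\label{lem:cheb}
Suppose $\sigma_{r+1}(M)\le\mu$ and $\sigma_r(M)\ge\mu(\rho+1/\rho)/2$, where $\mu>0$ and $\rho>1$. For even $j$ let $F=T_j((M\T M)^{1/2}/\mu)$, where $T_j$ is the $j$-th Chebyshev polynomial. Then $F$ can be applied to $b$ vectors using $j$ rounds of $nb$ exact measurements of $M$. If $\theta(\calZ)<\pi/2$, then $F\calZ$ has dimension $r$ and $\tan\theta(F\calZ)\le2\rho^{-j}\tan\theta(\calZ)$.
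\end{lemma}
\begin{proof}
Since $j$ is even, $F$ is a polynomial of degree $j/2$ in $M\T M$. It preserves the range of $Y$ and its orthogonal complement. On the complement it has norm at most $1$. On the range of $Y$ its eigenvalues are at least $T_j((\rho+1/\rho)/2)\ge\rho^j/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
By Section~\ref{sec:exact} we may make exact measurements of $M=A+G$. Constants in this proof depend only on $\alpha_0$. The hypothesis gives $n\ge Cr$, so $\xi$ is as small as we wish. Assume the event of Lemma~\ref{lem:outlier}, and set
\[
\mu=(2+\xi)\sqrt n,\qquad K=\frac7{\tanh(\frac12\log\alpha_0)},\qquad\rho=\alpha e^{-K\xi}\ge\sqrt\alpha,\qquad\omega=\frac{1-1/\alpha}{2\sqrt\alpha}.
\]
The function $\log\cosh$ has slope at least $7/K$ on $[\log\rho,\log\alpha]$, so $\rho+1/\rho\le e^{-7\xi}(\alpha+1/\alpha)$. Hence
\[
\mu(\rho+1/\rho)/2\le(1-5\xi)(\alpha+1/\alpha)\sqrt n\le\sigma_r(M).
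\]
Also $\sigma_{r+1}(M)\le\nm G\le\mu$, so Lemma~\ref{lem:cheb} applies.

\paragraph{The algorithm}
Let $b=\lfloor k/n\rfloor$ and draw an $n\times b$ Gaussian matrix $\Omega$. Let $j$ be the least even integer with $18(n/\sqrt k)\rho^{-j}\le\omega$. Compute $F\Omega$ in $j$ rounds, and let $\Pi$ be the orthogonal projection onto its range. Compute $M\Pi$ in one more round. If $(s_i,u_i,v_i)$ are the singular triples of $M\Pi$, output
\[
\hat A=\sum_{i\le r}\max\{s_i-\mu,0\}\,u_iv_i\T.
\]

\paragraph{Number of rounds}
We have $\log(18/\omega)=O(\log\rho)$ and $1/\log\rho\le1/\log\alpha+O(\xi)$. Moreover $\xi\log(n/\sqrt k)\le2\xi\log(1/\xi)\le1$. So $j+1\le\log(n/\sqrt k)/\log\alpha+O(1)$, as required.

\paragraph{Error}
By (F2), with probability $0.99$ we have $\sigma_r(Y\T\Omega)\ge\sqrt b/2$ and $\nm\Omega\le3\sqrt n$. The range $\calZ$ of $\Omega(Y\T\Omega)^+$ then has $\tan\theta(\calZ)\le6\sqrt{n/b}\le9n/\sqrt k$. So the range of $\Pi$ contains the subspace $F\calZ$, with $\tan\theta(F\calZ)\le\omega$. By \eqref{eq:cos}, $s_i\ge(1-\omega^2)\sigma_i(M)$ for $i\le r$.

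Since $u_i\T Av_i\ge s_i-\mu$, we have $\la A,\hat A\ra\ge\fr{\hat A}^2$. Thus
\[
\fr{A-\hat A}^2\le\fr A^2-\fr{\hat A}^2.
\]
We bound $\fr{\hat A}$ from below in two ways. Let $\Delta=\alpha+1/\alpha-2=\alpha(1-1/\alpha)^2$. Then
\[
s_r-\mu\ge(\Delta-2\alpha\omega^2-11\xi)\sqrt n\ge\Delta\sqrt n/4,
\]
which gives $\fr{\hat A}^2\ge(1-1/\alpha)^4\fr A^2/64$. Also
\[
s_i-\mu\ge(1-\omega^2)\sigma_i(A)-2\mu\ge(1-6.25/\alpha)\sigma_i(A),
\]
which gives $\fr{\hat A}^2\ge(1-13/\alpha)\fr A^2$. So the error is at most $c_\alpha$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}
The derivation of \eqref{eq:score} in Section~\ref{sec:mainproof} used neither orthonormality nor $\alpha>1$. The lower bound therefore follows from the first conclusion of Theorem~\ref{thm:rowspace} with $\eta=(1-c)/100$, together with $\log(1+64x)\le64\log(1+x)$.

For the upper bound let $\alpha_0=13/c$ and $L=\lceil\max\{\alpha_0^2/\alpha^2,\ k/(nr)\}\rceil$. Repeating a query $L$ times and dividing the sum of the responses by $\sqrt L$ simulates one noisy measurement of $\sqrt LA\in\calC(n,r,\alpha\sqrt L)$. Apply Theorem~\ref{thm:upper} to this matrix with $\Theta(nr)$ measurements per round. The error is at most $c$, and the number of simulated rounds is $O(1+\ell/\log(\alpha^2L))$. This is $O(\ell/\log(\alpha^2L))$, because $k\le n^2$.

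If $k\ge nr$, each simulated round takes $O(1)$ actual rounds, and $\log(\alpha^2L)=\Theta(\log(1+\alpha^2k/(nr)))$. If $k<nr$, each takes $O(nr/k)$ actual rounds, for a total of $O(nr\ell/k)$. Both counts match the lower bound.\qed

\section{Lower Bounds for Other Problems}
\subsection{Spectral Low Rank Approximation}
As in \cite{bn}, a good spectral approximation must have some overlap with the top singular space. We amplify this overlap by a short Chebyshev iteration until it exposes the plant.

\begin{proof}[Proof of Theorem~\ref{thm:lra}]
Define $\alpha>1$ by $\alpha+1/\alpha=2+8\eps$. Then $\alpha<10$ and $\sqrt{8\eps}\le\alpha-1\le\sqrt{80\eps}$. For large $C$ we have $n\ge C_0r$, $\xi\le\eps/10$ and $1-\alpha^{-2}\ge\sqrt\xi$. Implied constants below do not depend on $C$.

Let $A\in\calC(n,r,\alpha)$ and run the algorithm on $M=A+G$. Put $\mu=(2+\xi)\sqrt n$. With probability at least $0.49$, the algorithm succeeds and the event of Lemma~\ref{lem:outlier} holds. Assume both. Then
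\[
\sigma_{r+1}(M)\le\nm G\le\mu,\qquad\sigma_r(M)\ge(2+7\eps)\sqrt n\ge(1+3\eps)\mu.
\]
Let $\Pi$ be the orthogonal projection onto an $r$-dimensional subspace $\calZ$ containing the rows of $B$. Then $\nm{M(I-\Pi)}\le\nm{M-B}\le(1+\eps)\mu$. Every unit vector in the range of $Y$ has the form $M\T x$ with $\nm x\le1/\sigma_r(M)$. Therefore
\[
\sin\theta(\calZ)=\nm{(I-\Pi)Y}\le\frac{1+\eps}{1+3\eps}\le1-\frac\eps2,
\]
and so $\tan\theta(\calZ)\le\sqrt{2/\eps}$.

Apply Lemma~\ref{lem:cheb} with $\rho=1+\sqrt\eps$. After $j=O(\log(2/\eps)/\sqrt\eps)$ further rounds of $nr$ measurements, we have an orthonormal basis $Z$ of an $r$-dimensional subspace with $\tan\theta\le\sqrt\eps/2$. By \eqref{eq:cos},
\begin{equation}\label{eq:MZ}
\sigma_r(MZ)\ge(1-\eps/4)(1+3\eps)\mu\ge(1+2\eps)\mu\ge\nm G+4\eps\sqrt n.
\end{equation}
By Section~\ref{sec:exact}, the whole procedure can be run as an orthonormal algorithm with noisy access to $A$.

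\emph{Total number of measurements.} By \eqref{eq:MZ}, $\sigma_r(AZ)\ge4\eps\sqrt n$. So the left side of \eqref{eq:score} is at least $r(\ell/4-O(\log(2/\eps)))$. Since $\ell\ge C\log(2/\eps)$, this is at least $r\ell/5+r$. View the procedure as making one measurement per round. Theorem~\ref{thm:rowspace} with $\eta=1/5$ and $r'=r$ gives
\[
tk+jnr=\Omega(nr\ell/\sqrt\eps).
\]
For large $C$ the term $jnr$ is at most half of the right side, which proves the first bound.

\emph{Number of rounds.} Let $k\ge nr$, and take $A=\alpha\sqrt n\,UV\T$ as in Lemma~\ref{lem:rounds}. Compute $MZ$ in one more round. Let $H=H_0Z\T$, where $H_0$ is the factor with orthonormal columns in the polar decomposition of $MZ$. Then $\nm H\le1$, and by \eqref{eq:MZ},
\[
\la H,A\ra\ge\sum_{i\le r}\sigma_i(MZ)-r\nm G\ge4\eps r\sqrt n.
\]
Since $0.49>\frac12e^{-k/n}$, Lemma~\ref{lem:rounds} gives
\[
\frac{4\eps}\alpha\le O(1/\eps)\cdot\frac{\sqrt k}n\cdot\big(\alpha e^{2r/n}\big)^{t+j+1}.
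\]
Here $\log(\alpha e^{2r/n})=O(\sqrt\eps)$. Taking logarithms yields $\frac12\log(n^2/k)\le O(t\sqrt\eps)+O(\log(2/\eps))$. The second bound follows because $\log(n^2/k)\ge C\log(2/\eps)$.
\end{proof}

\subsection{Schatten and Ky Fan Norm Low Rank Approximation}
Combining the reductions of \cite[Section~5]{kw} with Theorem~\ref{thm:main} removes the $\log\log n$ term from their bounds for these norms. Let $\|\cdot\|$ be a unitarily invariant norm that agrees with the spectral norm on rank-one matrices, and let $\nu=\|I_n\|$. Thus $\nu=n^{1/p}$ for the Schatten-$p$ norm and $\nu=p$ for the Ky Fan-$p$ norm.

\begin{theorem}
Let $r\ge1$ and $n\le k\le n^2$. Suppose a randomized algorithm makes $t$ rounds of $k$ exact measurements and, for every $M\in\R^{n\times n}$, outputs with probability at least $1/2$ a matrix $B$ with $\|M-B\|\le2\min_{\operatorname{rank}X\le r}\|M-X\|$. Then
\[
t\ge\frac{\log(n^2/k)}{2\log(36\nu)}-O(1).
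\]
\end{theorem}
\begin{proof}
We may assume $n$ is large. Let $\alpha=36\nu$, $A\in\calC(n,1,\alpha)$ and $M=A+G$. With probability at least $0.49\ge e^{-k/n}$, the algorithm succeeds and $\nm G\le3\sqrt n$. Then $\nm{A-B}\le\|A-B\|\le3\|G\|\le9\nu\sqrt n$. Let $\hat A$ be the best rank-one approximation of $B$. Then $\nm{A-\hat A}\le18\nu\sqrt n$. Since $A-\hat A$ has rank at most two, $\fr{A-\hat A}^2\le648\nu^2n\le\frac12\fr A^2$. Now apply Section~\ref{sec:exact} and Theorem~\ref{thm:main}(i), with rank one, $\alpha_0=36$ and $c=1/2$.
\end{proof}

\end{document}
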